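\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Skeleton extension of the adaptive Thouless-Anderson-Palmer approach:\\
inference of quenched fields and couplings to any polynomial accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adaptive Thouless-Anderson-Palmer approach to the inverse Ising problem
is extended to a hierarchy of self-consistent equations with proved error
bounds. For every $k$, one member of the hierarchy recovers all fields and
couplings of an $N$-spin system to within $N^{-k}$. It uses only
magnetizations and pair correlations, and runs in deterministic polynomial
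time. The hypotheses can be checked on the data: the normalized correlation
matrix must have small operator norm and polynomially small entries, and no
spin may be nearly frozen. We prove that they hold for the
Sherrington-Kirkpatrick, Hopfield, and random orthogonal models in Gaussian
or bimodal random fields, above a temperature that depends on neither $N$
nor $k$. Under the same hypotheses, the worst-case error of the original
adaptive approach is bounded below by a fixed power of $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

Pairwise maximum-entropy models are widely used to describe recordings of
many binary units, such as the neurons of a network. Fitting them is the
inverse Ising problem. One is given the magnetizations
$m_i=\langle\sigma_i\rangle$ and connected correlations
$C_{ij}=\langle\sigma_i\sigma_j\rangle-m_im_j$ of $N$ spins
$\sigma_i=\pm1$, and looks for the fields and couplings with which
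\begin{equation}\label{ising}
P(\sigma)=\frac1Z\exp\Big[\sum_{i<j}J_{ij}\sigma_i\sigma_j
+\sum_ih_i\sigma_i\Big]
\end{equation}
reproduces them. In general this is computationally
hard~\cite{Montanari,BGS}. In a densely connected system the fields are
especially delicate, since each of them collects the errors of $N-1$
couplings.

The usual remedy is a mean-field formula. Examples are naive mean field with
diagonal weights~\cite{Kappen}, the Thouless-Anderson-Palmer (TAP)
inversion~\cite{Tanaka}, the Sessak-Monasson expansion~\cite{SM}, and the
Bethe approximation~\cite{Ricci}. Huang and Kabashima~\cite{HK} inverted the
adaptive TAP (adaTAP) equations of Opper and Winther~\cite{OW}. In
simulations of $15$ spins, this gave the most accurate fields among the
methods they compared on the Sherrington-Kirkpatrick (SK) model, the
Hopfield model, and the random orthogonal model (ROM). Other developments
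include cumulant corrections to adaTAP~\cite{OPW}, diagrammatic
resummations~\cite{JR,Maillard,KvW}, and density consistency~\cite{DC}. The
accuracy of these refinements rests on formal expansions and numerical tests.

Several rigorous results reach arbitrary accuracy in related settings.
Schmidhuber and Zlokapa~\cite{SZ} compute the correlations of the Gaussian SK
model from its couplings to within $N^{-k}$, deterministically and in the
whole paramagnetic phase. Yi~\cite{Yi} approximates the partition function
for diffuse couplings. Both results concern the direct problem at zero
field. Jayakumar {\it et al.}~\cite{Jaya} infer fields and couplings from
moments whose order grows with $\max_i\sum_j|J_{ij}|$, which is of order
$\sqrt N$ in the SK model. Finally, Boltzmann learning by Monte Carlo
sampling is available when the spectrum of $J$ has width less than
one~\cite{EKZ}. It is a randomized procedure and gives no inference
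equations.

Here we show that adaTAP is the lowest member of a family of inference
equations whose error can be made smaller than any power of $1/N$. To our
knowledge, this is the first deterministic polynomial-time inversion of such
accuracy for dense models with quenched fields. Like adaTAP, it uses no
information on the statistics of the couplings. The formal expansion behind
it is classical~\cite{DM,CJT}. Our contributions are a rule for discarding
all but polynomially many diagrams, a bound on the discarded ones, and a
proof that the truncated equations describe the true Gibbs measure.

Section~\ref{approach} sets up the equations and their iterative solution,
and states the main theorem. Section~\ref{performance} proves it, applies it
to the three models of Ref.~\cite{HK}, and compares it with adaTAP.
Section~\ref{conclusion} discusses its limitations.

\section{Skeleton extension of the adaptive TAP approach}\label{approach}

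Let $A$ be a symmetric matrix with off-diagonal entries $J_{ij}$. Its
diagonal does not affect the Gibbs measure. We write $m(h,A)$ and $C(h,A)$
for the exact magnetizations and connected correlations. With
$f(x)=\ln2\cosh x$,
\begin{equation}\label{gauss}
\sum_\sigma e^{\frac12\sigma^TA\sigma+h^T\sigma}
=\exp\Big(\frac12\sum_{ij}A_{ij}\partial_{h_i}\partial_{h_j}\Big)
\exp\sum_if(h_i).
\end{equation}
The right side describes a formal Gaussian field with mean $h$, covariance
$A$, and local interaction $f$.

A {\em diagram} $\Gamma$ is a finite connected graph, with loops and multiple
edges allowed. The degree $d_v$ of a vertex counts loops twice. Given a
vector $w_v$ for each vertex and a matrix $X_e$ for each edge, put
\begin{equation}\label{val}
\val(\Gamma)=\sum_{(i_v)}\prod_vw_v(i_v)\prod_{e=(u,v)}(X_e)_{i_ui_v},
\end{equation}
where each $i_v$ runs freely from $1$ to $N$. A {\em skeleton} is a diagram
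that cannot be disconnected by deleting one or two edges. One-vertex diagrams
are skeletons. For a vector $\theta$ and a symmetric matrix $D$, take
$w_v(i)=f^{(d_v)}(\theta_i)$ and $X_e=D$, and define
\begin{equation}\label{Phi}
\Phi(\theta,D)=\sum_{\text{skeletons}}\frac{\val(\Gamma)}{|{\rm Aut}\,\Gamma|}
=\sum_i\Big[f(\theta_i)+\frac12f''(\theta_i)D_{ii}+\cdots\Big]
+\frac1{12}\sum_{ij}f'''(\theta_i)f'''(\theta_j)D_{ij}^3+\cdots.
\end{equation}
Here $|{\rm Aut}\,\Gamma|$ is the usual symmetry factor, which includes
permutations of parallel edges and reversals of loops. Define a vector $\mu$
and a symmetric matrix $\Pi$ by $d\Phi=\mu^Td\theta+\frac12\tr(\Pi\,dD)$,
and set
\begin{equation}\label{param}
\chi=\Pi+\Pi D\Pi,\qquad A=D(I+\Pi D)^{-1},\qquad h=\theta-A\mu .
\end{equation}
It follows that $D=A+A\Pi D=A+A\chi A$ and $\chi=\Pi(I-A\Pi)^{-1}$.

The theorem on two-particle irreducible diagrams~\cite{DM,CJT}, applied to
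Eq.~(\ref{gauss}), identifies $\theta$, $D$, and $\Pi$ with the exact mean,
covariance, and self-energy of the field. In terms of the spins it reads
\begin{equation}\label{formal}
m(h,A)=\mu,\qquad C(h,A)=\chi\qquad\text{order by order in }D.
\end{equation}
This is an identity of formal power series. It gives no information on the
error of a truncation at fixed temperature and large $N$.

Suppose that we keep only the one-vertex skeletons and impose $D_{ii}=0$.
Then $\mu_i=\tanh\theta_i$ and $\Pi={\rm diag}(1-\mu_i^2)$. With
$\Lambda_i=(1-\mu_i^2)^{-1}-A_{ii}$, Eq.~(\ref{param}) gives
\begin{equation}\label{adatap}
(\Lambda-J)^{-1}_{ii}=1-\mu_i^2,\qquad
\mu_i=\tanh\Big[h_i+\sum_jJ_{ij}\mu_j
-\mu_i\Big(\Lambda_i-\frac1{1-\mu_i^2}\Big)\Big].
\end{equation}
These are the adaTAP equations.

To reach accuracy $N^{-k}$ we shall need skeletons with up to order $\ln N$
edges. There are superpolynomially many of these, so we make a selection.
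Split $\Gamma$ at its cut vertices into blocks, counting each loop as a
block. Within each block, merge parallel edges and suppress vertices of
degree two for as long as possible, in some fixed order. The outcome is a
loop, a single edge, or a simple $2$-connected graph of minimum degree at
least three. In the last case we call it a {\em core}. The {\em core size}
of $\Gamma$ is the total number of edges in its cores. Let $\Phi_n$ be the
part of Eq.~(\ref{Phi}) with at most $n$ edges. Let $\Phi_{n,r}$ be the part
of $\Phi_n$ with core size at most $r$.

We normalize the data by
\begin{equation}
L_i=1-m_i^2,\qquad R_{ij}=\frac{C_{ij}}{L_iL_j}\quad(i\ne j),\qquad R_{ii}=0 .
\end{equation}
The scheme depends on the target exponent $k\ge1$ and on an exponent
$a\in(0,1/2]$ that measures the size of the entries of $R$.
\begin{description}
\item[Step 1.] Put $K=2k+c_0$, where $c_0\ge30$ is a sufficiently large
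absolute constant. Put $n=\lceil K\log_2N\rceil$ and
$r=\lceil(96(K+1)/a)^{14}\rceil$, and list the skeletons of $\Phi_{n,r}$.
\item[Step 2.] Start from $\theta_i=\tanh^{-1}m_i$ and $D=R$.
\item[Step 3.] Repeat the following $n$ times. Compute $\mu$ and $\chi$ from
$\Phi_{n,r}$ and, keeping $D_{ii}=0$, update
\begin{equation}\label{iter}
\theta_i\leftarrow\theta_i+\frac{m_i-\mu_i}{L_i},\qquad
D_{ij}\leftarrow D_{ij}+\frac{C_{ij}-\chi_{ij}}{L_iL_j}\quad(i\ne j).
\end{equation}
\item[Step 4.] Compute $A$ from Eq.~(\ref{param}). Return $J^*_{ij}=A_{ij}$
for $i\ne j$, and $h^*=\theta-A\mu$.
\end{description}

The number of skeletons with $l\ge1$ edges and core size $\rho$ is at most
\begin{equation}\label{count}
\kappa^l\rho^{2\rho},
\end{equation}
where $\kappa$ is an absolute constant and $0^0=1$. Indeed, the cores are
specified by a list of $\rho$ edges on at most $\rho$ vertices. The
series-parallel networks that replace the reduced edges, and the tree along
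which the blocks are glued, are encoded by plane trees with $O(l)$ nodes and
finitely many labels. Thus Step 1 lists $N^{O(K)}$ diagrams. Their canonical
forms and symmetry factors take time $N^{o(1)}$ each~\cite{BL}. Each term of
$\mu$ or $\Pi$ is evaluated by matrix products, entrywise products, and
direct summation over the cores. The whole scheme therefore takes $N^{O(r)}$
arithmetic operations and evaluations of elementary functions.

We write $\|\cdot\|$ for the operator norm of a matrix or the Euclidean norm
of a vector, and $|\cdot|_\infty$ for the largest modulus of an entry. We
measure inference errors in $|\cdot|_\infty$, which dominates the
root-mean-square errors $\Delta_h$ and $\Delta_J$ of Ref.~\cite{HK}.

\begin{theorem}\label{main}
For each $a\in(0,1/2]$ there is $\eta=\eta(a)>0$ such that the following
holds for all $k\ge1$ and $N\ge N_0(a,k)$. Suppose that the real numbers
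$m_i$ and $C_{ij}=C_{ji}$, $i\ne j$, satisfy
\begin{equation}\label{hyp}
\|R\|\le\eta,\qquad|R|_\infty\le N^{-a},\qquad\min_iL_i\ge1/N .
\end{equation}
Then exactly one Ising model $(h,J)$ has these magnetizations and
correlations, and the output of the scheme satisfies
\begin{equation}
|h^*-h|_\infty\le N^{-k},\qquad|J^*-J|_\infty\le N^{-k}.
\end{equation}
\end{theorem}

The threshold $\eta$ does not depend on $k$, and the fields need not be
small. For empirical moments that satisfy Eq.~(\ref{hyp}), the pair $(h,J)$
is the exact maximum-likelihood estimate.

\section{Inference performance}\label{performance}

In the proof of Theorem~\ref{main}, we put $\epsilon=N^{-a/4}$ and take
$N\ge N_0(a,k)$. Constants in $O(\cdot)$ depend only on $a$. The letter $c$
denotes an absolute constant that may change from line to line.

We shall use the Poincar\'e inequality of Eldan, Koehler, and
Zeitouni~\cite{EKZ}: if the spectrum of $A$ lies in an interval of length
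$s<1$, then for all fields and all functions $F$,
\[
(1-s)\,{\rm Var}\,F\le\sum_i\big\langle{\rm Var}(F\mid\sigma_j,\,j\ne i)
\big\rangle .
\]
Apply it first to linear and then to quadratic functions. For
$\|A\|\le1/4$ and real symmetric $Y$, this gives
\begin{equation}\label{poincare}
\|C(h,A)\|\le2,\qquad
{\rm Var}\big[(\sigma-m)^TY(\sigma-m)\big]\le c\,\tr Y^2 .
\end{equation}

\subsection{Bounds on single diagrams}

Mingo and Speicher~\cite{MS} proved that
$|\val(\Gamma)|\le N\prod_v|w_v|_\infty\prod_e\|X_e\|$ when $\Gamma$ has no
bridge. (Vertex weights can be regarded as diagonal loops.) Gorini {\it et
al.}~\cite{Gorini} showed that, for classes of matrices with small entries,
bridgeless diagrams other than cacti are negligible at leading order. We need
a gain that grows with the diagram. This is part (iii) below.

\begin{lemma}\label{diag}
Let $|w_v|_\infty\le1$ and $\|X_e\|\le1$, with complex entries allowed.

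(i) Let $\Gamma$ have no bridge. If the index of one vertex is held fixed,
the sum (\ref{val}) has modulus at most $1$. If the indices of two vertices,
possibly equal, are held fixed, the resulting matrix has absolute row and
column sums at most $1$, and hence norm at most $1$.

(ii) Let $\Gamma$ be a skeleton and let $|X_e|_\infty\le\delta\le1$. Hold
fixed the indices of a nonempty vertex set $S$, and let $e_S$ edges have an
end in $S$. Then the sum has modulus at most $\delta^{\lceil e_S/3\rceil}$.
This remains true if some edges with both ends in $S$ are first deleted.

(iii) Let $\Gamma$ be a skeleton of core size $\rho\ge(8/a)^{14}$ and let
$|X_e|_\infty\le\epsilon$. Then
$|\val(\Gamma)|\le N\epsilon^{\rho^{1/14}/6}$.
\end{lemma}

\pf (i) Glue $p$ copies of $\Gamma$ at the chosen vertex, and fix its index
by an indicator weight. By Ref.~\cite{MS}, the $p$th power of the sum has
modulus at most $N$. Let $p\to\infty$. For the second claim, put a weight of
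suitable phases on the second vertex.

(ii) Each edge inside $S$ gives a factor $\delta$. Consider a component of
$\Gamma-S$ that is joined to $S$ by $s$ edges. Each of these edges acts as a
vertex weight with Euclidean norm at most $1$ and entries at most $\delta$.
The component is a tree of bridgeless pieces joined by bridges.

If there is one piece, then $s\ge3$. Use two of the $s$ weights as vectors
on the two sides of the matrix in (i). This gives the bound $\delta^{s-2}$.

Otherwise each leaf piece has at least two edges to $S$. Use one per leaf as
a vector, and root the tree at a leaf. By (i), each other piece maps one
incoming vector to an outgoing vector without increasing the Euclidean norm.
Any further incoming vectors serve as vertex weights. At the root, pair the
incoming vector with the root's own vector. At least $s/2$ edges to $S$ were
not used as vectors, and each gives a factor $\delta$. In both cases the
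exponent is an integer no smaller than $s/3$.

(iii) Put $x=\rho^{1/14}$. If some degree is at least $x$, apply (ii) to that
vertex and sum over its index. Every block of a skeleton is a skeleton. By
(ii), summing out an end block leaves a weight bounded by $\epsilon$ on its
cut vertex. Thus $x$ or more blocks give the bound $N\epsilon^{x-1}$, which
suffices. In the remaining case all degrees are below $x$, and some core has
at least $x^{13}$ edges, and so at least $x^{12}$ vertices. Absorb all other
blocks into vertex weights.

{\em Reduction to the core.} Each core edge stands for a series-parallel
network with two terminals. We claim that its matrix has norm at most $1$ and
entries at most $\epsilon$. We also claim that its absolute row and column
sums are at most $1$, unless a single edge separates its terminals. For a
parallel composition, which is an entrywise product, this follows by
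induction from the Cauchy-Schwarz inequality. In a series composition, at
most one of the two factors has a separating edge, since two such edges would
cut off the middle vertex. The other factor has absolute row and column sums
at most $1$, and the claims follow again. So we may replace $\Gamma$ by the
core.

{\em An ordering bound.} Partition the vertices into an ordered list of
groups, with $g$ edges inside groups. Let $s$ be the number of vertices with
no neighbor in an earlier group, plus the number with no neighbor in a later
group. Then
\begin{equation}\label{order}
|\val(\Gamma)|\le N^{s/2}\epsilon^g .
\end{equation}
To see this, attach a copy of $\mathbb C^N$ to each edge between groups. The
copy map $e_i\mapsto e_i^{\otimes j}$ is an isometry for $j\ge1$, and has
norm $\sqrt N$ for $j=0$. A group acts on its incoming edges by adjoints of
copy maps, then multiplies by its weights and internal edges, and then
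applies copy maps to produce its outgoing edges. The value is the composition
of these operators and of the matrices $X_e$ between groups. Multiplying the
norms gives Eq.~(\ref{order}).

{\em A partition into paths.} The vertices of a $2$-connected graph can be
ordered so that all but the first have an earlier neighbor and all but the
last have a later neighbor~\cite{LEC}. Let $U$ be the set of vertices with at
least two later neighbors. For $u\in U$, let $u^+$ be the first of them. Call
$u$ {\em good} if $u^+$ has at least two earlier neighbors.

If $u\in U$ is not good, then $u$ is the only earlier neighbor of $u^+$.
Since all degrees are at least three, $u^+\in U$. Hence $u\mapsto u^+$
partitions $U$ into induced paths, one ending at each good vertex. The
reversed order similarly partitions the set $U'$ of vertices with at least
two earlier neighbors. Every vertex lies in $U\cup U'$. A vertex of
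$U\cap U'$ is an end of its path in $U'$, and we remove it from that path.
The core is now partitioned into at most $p$ induced paths, where $p$ is the
total number of good vertices for the two orders.

{\em The case $p\ge x^3$.} One of the two orders has at least $p/2$ good
vertices. Among them we can choose at least $p/(4x^2)\ge x/4$ at mutual
distance at least three. Move each chosen $u$ forward to form a group with
$u^+$, and leave all other vertices as singletons. No other edge changes its
direction. Moreover, $u$ keeps a later neighbor and $u^+$ keeps an earlier
one. Equation~(\ref{order}) gives $N\epsilon^{x/4}$.

{\em The case $p<x^3$.} Some path has at least $x^9$ vertices. It is induced,
so each of its vertices has a neighbor outside it. These edges contain a
matching of size at least $x^8$. List the other paths one after another. By
the Erd\H os-Szekeres theorem, at least $x^4$ matching edges have their ends
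in the same order along the long path and along this list, after reversing
the long path if necessary. Interleave the two sequences so that these edges
form groups. Each path contributes at most $2$ to $s$. Since $x\ge8/a$,
Eq.~(\ref{order}) gives $N^{x^3}\epsilon^{x^4}\le\epsilon^{x^4/2}$. \eop

\subsection{The truncated functional}

Let $\Omega(b)$ be the set of complex pairs $(\theta,D)$ with $D=D^T$ and
\[
|{\rm Im}\,\theta|_\infty<b,\qquad\|D\|<b,\qquad|D|_\infty<b\epsilon .
\]
Let $r_0$ be the value of $r$ in Step 1 for $K=30$. Let $\Phi^0$ be the part
of $\Phi_n$ with core size at most $r_0$ and all degrees at most $3000/a$.

\begin{lemma}\label{tail}
If $b=b(a)>0$ is small enough, then $|\Phi_n-\Phi_{n,r}|\le N^{-K}$ on
$\Omega(b)$. On the same set, $\Phi_n$ and $\Phi_{n,r}$ differ from $\Phi^0$
by at most $2N^{-30}$.
\end{lemma}

\pf Cauchy's estimate gives $|f^{(d)}(\theta_i)|\le e^{O(d)}d!$ for $d\ge1$.
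A skeleton with $l$ edges, $1\le l\le n$, therefore contributes at most
$e^{O(l)}b^l\,V\prod_vd_v!$. Here $V$ is the modulus of a value normalized as
in Lemma~\ref{diag}, with $\delta=\epsilon$.

Let $S$ be the set of vertices of degree at least $48/a$, and put
$q=\sum_{v\in S}d_v$. Then $e_S\ge q/2$ and $N^{|S|}\le\epsilon^{-q/12}$.
Lemma~\ref{diag}(ii), or (i) if $S$ is empty, gives the first of the bounds
\begin{equation}\label{degree}
V\le N\epsilon^{q/12},\qquad
\prod_vd_v!\le e^{O(l)}(2n)^q\le e^{O(l)}\epsilon^{-q/24}.
\end{equation}
For core size $\rho>r_0$, take the geometric mean of the first bound and
Lemma~\ref{diag}(iii). The contribution of the skeleton is then at most
$e^{O(l)}b^lN\epsilon^{\rho^{1/14}/12}$.

Since $\rho\le n=\lceil K\log_2N\rceil$, we have
$\rho^{13/14}\ln\rho=o(\ln N)$. The factor $\rho^{2\rho}$ in
Eq.~(\ref{count}) is thus at most $\epsilon^{-\rho^{1/14}/24}$. For small
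$b$, summing over $l$ and over $\rho>r$ gives at most
$N\epsilon^{r^{1/14}/24}\le N^{-K}$. The sum over $\rho>r_0$ is likewise at
most $N^{-30}$.

It remains to treat the skeletons with $\rho\le r_0$ and a degree above
$3000/a$. There are $e^{O(l)}$ of them with $l$ edges. By Eq.~(\ref{degree}),
each contributes at most $e^{O(l)}b^lN^{-30}$. \eop

In $\Phi^0$, both the number of skeletons with $l$ edges and the product of
their vertex bounds are $e^{O(l)}$. The terms of $\Pi$ are obtained by
deleting an edge and fixing its two ends, and deleting an edge of a skeleton
creates no bridge. For $\Phi^0$ and small $b$, Lemma~\ref{diag}(i) therefore
gives $|\mu|_\infty=O(1)$ and $\|\Pi\|=O(1)$ whenever
$|{\rm Im}\,\theta|_\infty<b$ and $\|D\|<b$. No condition on the entries of
$D$ is needed for this. We now apply Cauchy's estimate to $\Phi^0$ and,
separately, to the remainder in Lemma~\ref{tail}, for which each derivative
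costs a factor $O(1/\epsilon)$. This proves the following for both $\Phi_n$
and $\Phi_{n,r}$.
\begin{quote}
(B) On $\Omega(b/2)$, the functions $\mu$ and $\Pi$ and their first two
derivatives are $O(1)$, when $\theta,\mu$ are measured in $|\cdot|_\infty$
and $D,\Pi$ in $\|\cdot\|$.
\end{quote}

From here to the end of Sec.~\ref{exact} we use $\Phi_n$. Differentiating
Eq.~(\ref{param}) gives
\begin{equation}\label{dD}
dD=(I+D\Pi)\,dA\,(I+\Pi D)+D\,d\Pi\,D .
\end{equation}
By (B), this can be solved for $dD$ on $\Omega(b')$, for a small $b'=b'(a)$.
Hence $(\theta,A)$ are local coordinates there. Equation~(\ref{dD}) and its
derivative give, in the norms of (B),
\begin{equation}\label{Dbounds}
\|\partial_AD[X]-X\|=O(\|D\|\,\|X\|),\qquad
\partial_\theta D=O(\|D\|^2),\qquad\partial_\theta^2D=O(\|D\|^2).
\end{equation}

Let $H=\partial_\theta\mu$ at fixed $A$. Where $I-AH$ is invertible, $(h,A)$
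are local coordinates as well, and $\nabla_h\mu=H(I-AH)^{-1}$. By
Eq.~(\ref{formal}), $m(h,A)-\mu$ and $C(h,A)-\chi$ have a zero of order at
least $n$ at $D=0$. The exact moments obey $\nabla_hm=C$ and
$C_{ii}+m_i^2=1$. Therefore the entries of $H-\Pi$ and the numbers
$\chi_{ii}+\mu_i^2-1$ also have a zero of order at least $n$ at $D=0$.

These functions are analytic and $O(1)$ on $\Omega(b')$. Apply the Schwarz
lemma along $z\mapsto(\theta,zD)$, $|z|\le2$. It shows that they are
$O(2^{-n})=O(N^{-K})$ on $\Omega(b'/2)$. In particular $\|H\|=O(1)$, so
$I-AH$ is invertible there when $b'$ is small. We write $\approx$ for
equality up to $N^{c-K}$. On $\Omega(b'/4)$ we have obtained
\begin{equation}\label{ward}
\nabla_h\mu\approx\chi,\qquad\chi_{ii}+\mu_i^2\approx1 .
\end{equation}
By Cauchy's estimate, both relations may be differentiated once.

Finally, put
$W=\Phi_n-\frac12\mu^TA\mu+\frac12\ln\det(I+\Pi D)-\frac12\tr(\Pi D)$.
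Using Eq.~(\ref{dD}) and $(I+\Pi D)^{-1}=I-\Pi A$, one finds the exact
identity
\begin{equation}\label{dW}
dW=\mu^Tdh+\tfrac12\tr\big[(\chi+\mu\mu^T)\,dA\big].
\end{equation}

\subsection{Comparison with the exact moments}\label{exact}

Equation~(\ref{ward}) says that the truncated theory is nearly consistent.
We now show that it is nearly exact. The tool is stochastic
localization~\cite{Eldan,EKZ}, driven by an approximate magnetization as in
Ref.~\cite{AMS}. Our estimates require the entries of $D$ to be small, so we
steer the process in a way that keeps them small.

\begin{lemma}\label{verify}
Let $\eta=\eta(a)$ be small enough. For real $(\theta,D)$ with
$\|D\|\le2\eta$ and $|D|_\infty\le2N^{-a}$,
\[
|m(h,A)-\mu|_\infty+|C(h,A)-\chi|_\infty\le N^{c-K/2}.
\]
\end{lemma}

\pf Start from any real point with $\|D\|\le4\eta$ and
$|D|_\infty\le4N^{-a}$. Put $\lambda_t=20\eta e^{-t/2}$. In the local
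coordinates $(h,A)$, consider the diffusion
\begin{equation}\label{sde}
dh=B\mu\,dt+B^{1/2}dw,\qquad dA=-X\,dt,\qquad B=X+\lambda_tI .
\end{equation}
Here $w$ is a standard Brownian motion, and the symmetric matrix $X$ is a
function of the state and of time, to be chosen below. Let $\tau$ be the
first time at which $\|A\|=\lambda_t/2$, or $|D|_\infty=N^{-a/2}$, or
$t=T\equiv2K\ln N$. Since $D=(I-A\Pi)^{-1}A$, we have $\|D\|\le\lambda_t$ up
to time $\tau$, and the process stays in $\Omega(b'/4)$.

{\em Choice of $X$.} By It\^o's formula and Eq.~(\ref{dW}), the drift of
$\mu=\nabla_hW$ is
\begin{equation}\label{mudrift}
\tfrac12\nabla_h\Big\{\tr\big[B(\nabla_h^2W-\chi)\big]
+\lambda_t\tr(\chi+\mu\mu^T)\Big\},
\end{equation}
where $B$ is held fixed under the gradient. By Eq.~(\ref{ward}), its norm is
at most $N^{c-K}(\|X\|+\lambda_t)$. From $\theta=h+A\mu$ we get
\[
d\theta=\lambda_t\mu\,dt+B^{1/2}dw+A\,d\mu .
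\]
So the drift of $\theta$ is $O(\|X\|+\lambda_t)$ in $|\cdot|_\infty$. Its
covariance rate $\Sigma=(I+A\nabla_h^2W)B(I+A\nabla_h^2W)^T$ is
$O(\|X\|+\lambda_t)$ in operator norm. Both are linear in $(X,\lambda_t)$.

To bound the It\^o term of $D(\theta,A)$, take real unit vectors $y,z$ and
put $G_{ij}=y^T(\partial_{\theta_i}\partial_{\theta_j}D)z$. Khintchine's
inequality and Eq.~(\ref{Dbounds}) give
\[
\Big|\sum_{ij}\Sigma_{ij}G_{ij}\Big|
\le\|\Sigma\|\sum_i\Big(\sum_jG_{ij}^2\Big)^{1/2}
\le\sqrt2\,\|\Sigma\|\max_{u,v\in\{\pm1\}^N}u^TGv
=O(\|\Sigma\|\,\|D\|^2).
\]
The drift of $D$ therefore has the form $-X+\mathcal L(X,\lambda_t)$, where
$\mathcal L$ is linear and
$\|\mathcal L(X,\lambda)\|=O(\eta)(\|X\|+|\lambda|)$. We define $X$ as the
unique solution of $X=D+\mathcal L(X,\lambda_t)$. The drift of $D$ is then
exactly $-D$.

For small $\eta$ this choice satisfies $\|X-A\|\le\lambda_t/10$. Hence
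$\frac25\lambda_tI\le B\le2\lambda_tI$, and Eq.~(\ref{sde}) has smooth
coefficients. It does not explode, since $\theta$ has bounded drift and
covariance rate. Integrating $dA/dt=-A-(X-A)$ gives
\[
\|A_t\|\le5\eta e^{-t}+\lambda_t/5<\lambda_t/2 .
\]
So the first stopping condition never occurs.

{\em The entries of $D$ stay small.} Let $A_i$ be the $i$th column of $A$.
Then $D_{ij}=A_{ij}+A_i^T\chi A_j$. By Eq.~(\ref{ward}) and the symmetry of
third derivatives,
\[
\nabla_hD_{ij}\approx\nabla_h^3W[A_i,A_j,\,\cdot\,]
\approx\big[(A_i\cdot\nabla_h)\chi\big]A_j .
\]
Moving $h$ in the direction $A_i$ moves $\theta$ in the direction
$(I+A\nabla_h^2W)A_i$. Up to $N^{c-K}$, this is the $i$th column of
$A+A\chi A=D$. It follows from (B) and Eq.~(\ref{Dbounds}) that
\begin{equation}\label{noise}
\|\nabla_hD_{ij}\|=O(|D|_\infty+N^{-a}).
\end{equation}

Put $p=\lceil\ln N\rceil$ and $\mathcal U=N^{-2pa}+\sum_{ij}D_{ij}^{2p}$. By
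Eq.~(\ref{noise}) and H\"older's inequality, the drift of $\mathcal U$ is at
most
\[
O(p^2\lambda_t)\,\mathcal U^{1/p}\sum_{ij}D_{ij}^{2p-2}
\le O(p^2\lambda_t)N^{2/p}\,\mathcal U=O(p^2\lambda_t)\,\mathcal U .
\]
Since $\int_0^\infty\lambda_t\,dt=40\eta$, we get
$\E\,\mathcal U_\tau\le e^{O(\eta)p^2}\mathcal U_0$. On the event $\tau<T$ we
have $\mathcal U_\tau\ge N^{-ap}$. Therefore
\begin{equation}\label{exit}
\Pr(\tau<T)\le e^{O(\eta)p^2}(N^2+1)16^pN^{-ap}\le e^{-(a/2)\ln^2N},
\end{equation}
provided that $\eta$ is small in terms of $a$ alone.

{\em Comparison.} The exact moments satisfy Eqs.~(\ref{ward}) and (\ref{dW})
with no error, with the logarithm of Eq.~(\ref{gauss}) in place of $W$. By
the computation in Eq.~(\ref{mudrift}), $m(h,A)$ would have no drift if $h$
had drift $Bm$. Its actual drift is therefore $CB(\mu-m)$. So
$v=m(h,A)-\mu$ has drift $-CBv$, up to $N^{c-K}$.

We have $\|CB\|\le4\lambda_t$ by Eq.~(\ref{poincare}), and
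$\|v\|=O(\sqrt N)$. Taking conditional expectations,
$g(t)=\E\|v_{t\wedge\tau}\|$ satisfies
\[
g(t)\le\E\|v_\tau\|+TN^{c-K}+\int_t^T4\lambda_s\,g(s)\,ds .
\]
If $\tau=T$, then $\|A\|$ and $\|D\|$ are at most $N^{-K}$, so both $m$ and
$\mu$ are within $N^{c-K}$ of $\tanh h$. Together with Eq.~(\ref{exit}), this
gives $\E\|v_\tau\|\le N^{c-K}$. Gronwall's inequality now yields
$\|v_0\|\le N^{c-K}$.

Finally, take a point as in the statement. The bound on $v$ still holds after
one field is changed by $N^{-K/2}$ at fixed $A$, because the new point is an
allowed starting point. The second derivatives of $v$ in $h$ are at most
$N^c$. A difference quotient gives $|\nabla_hv|_\infty\le N^{c-K/2}$, and
$\nabla_hv\approx C(h,A)-\chi$. \eop

\subsection{Proof of Theorem~\ref{main}}

Let $\theta^0=\tanh^{-1}m$. On pairs $(u,Y)$, with $Y$ symmetric and of zero
diagonal, use the norm
\[
\|(u,Y)\|_*=\max\big\{\eta^{-1/2}|u|_\infty,\ \eta^{-1}\|Y\|,\
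N^a|Y|_\infty\big\}.
\]
The complex unit ball around $(\theta^0,R)$ lies in $\Omega(b'/4)$ for small
$\eta$. On this ball $\|D\|\le2\eta$ and $|D|_\infty\le2N^{-a}$. Cauchy's
estimate for $f''=\sech^2$ gives $|f^{(d)}(\theta_i)|\le e^{O(d)}d!\,L_i$ for
$d\ge2$.

Write $L={\rm diag}(L_i)$. For either $\Phi_n$ or $\Phi_{n,r}$, we claim that
\begin{equation}\label{structure}
\mu_i=m_i+L_i(\theta_i-\theta_i^0)+O(\eta L_i),\qquad\Pi=LE+LQL .
\end{equation}
Here $E$ is diagonal with entries $1+O(\sqrt\eta)$. The matrix $Q$ is
symmetric with zero diagonal. Its absolute row sums are $O(\eta^2)$ and its
entries are $O(\eta N^{-a})$.

Consider first $\Phi^0$. The skeleton with no edge contributes
$\tanh\theta_i$ to $\mu_i$, and the single loop contributes $\sech^2\theta_i$
to $\Pi_{ii}$. All other terms of $\mu_i$ and $\Pi_{ii}$ contain at least one
factor $D$, and they sum to $O(\eta L_i)$ by Lemma~\ref{diag}(i). An
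off-diagonal term of $\Pi$ comes from deleting a non-loop edge of a skeleton,
so it contains at least two factors $D$. Lemma~\ref{diag}(i) then bounds the
row sums of $Q$. Lemma~\ref{diag}(ii) bounds its entries, with $S$ the two
ends of the deleted edge and $\delta=N^{-a}/\eta$. The remainder in
Lemma~\ref{tail} is negligible in all these bounds, because $L_i\ge1/N$. This
proves Eq.~(\ref{structure}).

Off the diagonal, $L^{-1}\chi L^{-1}$ equals $Q+(E+QL)D(E+LQ)$. The
off-diagonal part of this matrix differs from $D$ by $O(\eta^{3/2})$ in
operator norm and by $O(\sqrt\eta N^{-a})$ entrywise. So the analytic map
(\ref{iter}) sends the unit ball into the concentric ball of radius
$O(\sqrt\eta)$. For small $\eta$, Cauchy's estimate shows that it is a
contraction of the ball of radius $1/2$, with constant at most $1/2$. It maps
real points to real points.

Let $y=(m,(C_{ij})_{i<j})$ be the data, and let $\zeta=N^{c-K/2}$ be the
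bound in Lemma~\ref{verify}. For real $y'$ with $|y'-y|_\infty\le\zeta$, use
$\Phi_n$ and replace $y$ by $y'$ in the numerators of Eq.~(\ref{iter}). This
adds to the map a constant of norm $O(N^3\zeta)$, which is small when $c_0$
is large. The new map has a real fixed point $z(y')$, continuous in $y'$ and
within $O(N^3\zeta)$ of $z(y)$.

By Lemma~\ref{verify}, the Ising model attached to $z(y')$ has exact moments
$y'+e(y')$, where $e$ is continuous and $|e|_\infty\le\zeta$. Brouwer's
theorem, applied to $y'\mapsto y-e(y')$, gives a point $y'$ for which these
moments equal $y$. This proves that the required model exists. It is unique
because $\ln Z$ is strictly convex in $(h,(J_{ij})_{i<j})$.

By Lemma~\ref{tail} and Cauchy's estimate, replacing $\Phi_n$ by
$\Phi_{n,r}$ changes the maps (\ref{iter}) and (\ref{param}) by at most
$N^{c-K}$. After $n$ iterations, the scheme is therefore within $N^{c-K}$ of
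$z(y)$, and within $N^{c-K/2}$ of $z(y')$. The map $(\theta,D)\mapsto(h,A)$
has Lipschitz constant at most $N^c$. Both inference errors are thus at most
$N^{c-K/2}$, which is at most $N^{-k}$ when $c_0\ge2c$. \eop

\subsection{The SK, Hopfield, and random orthogonal models}

We now verify Eq.~(\ref{hyp}) for the dense ensembles of Ref.~\cite{HK} at
inverse temperature $\beta$. The couplings are the off-diagonal entries of
one of the following matrices $A$.
\begin{itemize}
\item SK model: the $A_{ij}$, $i<j$, are independent centered Gaussians of
variance $\beta^2/N$. In the diluted version, each is present with a fixed
probability $p_d>0$ and then has variance $\beta^2/(p_dN)$.
\item Hopfield model: $A=\beta\xi\xi^T/N$, where $\xi$ is an $N\times P$
standard Gaussian matrix and $P\le N$.
\item ROM: $A$ has Haar-distributed eigenvectors. Its eigenvalues are
independently $\beta$ or $-\beta$, with fixed probabilities $\alpha$ and
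$1-\alpha$, where $0<\alpha<1$.
\end{itemize}

\begin{theorem}\label{models}
There is an absolute constant $\beta_0>0$ with the following property. Fix
$0<\beta\le\beta_0$ and one of these ensembles. Let the fields be independent
of the couplings, with $|h|_\infty=o(\ln N)$ in probability. This includes
Gaussian and bimodal fields of any fixed strength. Then, with probability
tending to one, the exact moments satisfy Eq.~(\ref{hyp}) with $a=1/3$.
Consequently, for each fixed $k$, the scheme recovers every field and
coupling to within $N^{-k}$ with probability tending to one.
\end{theorem}

\pf In each ensemble $\|A\|\le5\beta$ with probability tending to one. We
condition on the fields.

{\em The norm of $R$.} We use the log-concave representation of
Ref.~\cite{BB}. Put $\tilde A=A+6\beta I$, and let $\phi\in\mathbb R^N$ have
density proportional to
$\exp[-\frac12(\phi-h)^T\tilde A^{-1}(\phi-h)]\prod_i\cosh\phi_i$. Given
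$\phi$, the spins are independent with means $\tanh\phi_i$. For small
$\beta$, this density is strongly log-concave with curvature at least
$1/(12\beta)$. It therefore satisfies Gaussian concentration, and a
Poincar\'e inequality with constant $12\beta$.

Since $\ln\sech^2$ is $2$-Lipschitz, concentration gives
$\E\sech^4\phi_i\le c(\E\sech^2\phi_i)^2\le cL_i^2$. By the Poincar\'e
inequality, the covariance matrix of the variables $L_i^{-1}\tanh\phi_i$ has
norm at most $c\beta$. Its off-diagonal part is $R$. Hence
$\|R\|\le c\beta\le\eta(1/3)$ for small $\beta_0$.

It remains to show that $|C_{ij}|=O(N^{-2/5})$ for all $i\ne j$ and
$L_i\ge N^{-o(1)}$ for all $i$. From here on, constants may depend on
$\alpha$ and $p_d$. Fix $i$. Each estimate below fails with probability at
most $N^{-10}$, so a union bound applies.

{\em SK and Hopfield models.} Condition on the dilution pattern, if there is
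one, and on the disorder that does not involve spin $i$. We may assume that
the corresponding submatrix of $A$ has norm at most $5\beta$. The vector
$J_i=(J_{ij})_{j\ne i}$ is then a centered Gaussian whose covariance has norm
$O(1/N)$.

Let $m'(\cdot)$ be the magnetization of the system without spin $i$, as a
function of its fields. It is $2$-Lipschitz by Eq.~(\ref{poincare}).
Conditioning on $\sigma_i$ gives
\[
C_{ij}=\tfrac12L_i\big[m'_j(h+J_i)-m'_j(h-J_i)\big],\qquad
\tanh^{-1}m_i=h_i+\tfrac12\int_{-1}^1J_i\cdot m'(h+tJ_i)\,dt .
\]
The bracket is an odd, $4$-Lipschitz function of $J_i$. By Gaussian
concentration it is $O(N^{-2/5})$. The integral term equals
$J_i\cdot m'(h)+O(1)=O(\sqrt{\ln N})$. Hence $L_i\ge N^{-o(1)}$.

{\em ROM.} Up to a multiple of the identity, $A=2\beta\mathcal P$, where
$\mathcal P$ projects onto a uniformly random subspace. Its codimension $d$
is at least $(1-\alpha)N/2$ with probability tending to one, and we condition
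on $d$. Let $\mathcal P'$ project onto the intersection of this subspace with
$e_i^\perp$. Then
\[
\mathcal P=\mathcal P'+uu^T,\qquad u=e_i\cos\gamma+w\sin\gamma .
\]
Given $\mathcal P'$ and $\gamma$, the vector $w$ is uniform on the unit
sphere of the $d$-dimensional space orthogonal to $e_i$ and to the range of
$\mathcal P'$. Let $Y$ project onto that space. Let $Z'$ and $m'$ refer to
the other $N-1$ spins with coupling matrix $2\beta\mathcal P'$.

A scalar Gaussian integral removes the term $uu^T$. The Gibbs measure becomes
a mixture over a real variable $t$, with density proportional to
\[
e^{-t^2/(4\beta)}\cosh(h_i+t\cos\gamma)\,Z'(h+tw\sin\gamma).
\]
Given $t$, spin $i$ is independent of the others. By Eq.~(\ref{poincare}),
this density is strongly log-concave, with curvature at least $1$ for small
$\beta$. Its logarithmic derivative at $0$ has modulus at most
$1+|w\cdot m'(h)|=O(\sqrt{\ln N})$. So $t$ has Gaussian tails around a point
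of size $O(\sqrt{\ln N})$. In particular,
$L_i\ge\E_t\sech^2(h_i+t\cos\gamma)\ge N^{-o(1)}$.

The correlation $C_{ij}$ is the covariance over $t$ of
$\tanh(h_i+t\cos\gamma)$ and $m'_j(h+tw\sin\gamma)$. It is therefore enough
to show that
\begin{equation}\label{sphere}
\sup_{|s|\le\ln N}|m'_j(h+sw)-m'_j(h)|=O(N^{-2/5}).
\end{equation}
For fixed $s$, the function $m'_j(h+sw)$ is $2|s|$-Lipschitz in $w$. By
concentration on the sphere, it lies within $N^{-2/5}$ of its spherical mean.
This mean differs from $m'_j(h)$ by at most
$(s^2/2d)\sup|\tr(Y\nabla^2m'_j)|$. By Eq.~(\ref{poincare}), for all fields,
\[
\tr(Y\nabla^2m'_j)={\rm Cov}\big(\sigma_j,(\sigma-m')^TY(\sigma-m')\big)
=O(\sqrt N).
\]
So the difference is $O(N^{-1/2}\ln^2N)$. A grid of mesh $1/N$ in $s$
completes the proof of Eq.~(\ref{sphere}). \eop

\subsection{Comparison with adaTAP}

The original method does not attain the accuracy of Theorem~\ref{main}. Its
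inference equations~\cite{HK} are Eq.~(\ref{adatap}) with $\mu=m$, together
with
\begin{equation}\label{HKeq}
J_{ij}=-(C^{-1})_{ij}+2m_im_j(M^{-1})_{ij}\quad(i\ne j),\qquad
M_{ij}=\big[(\Lambda-J)^{-1}_{ij}\big]^2 .
\end{equation}
Take $N/2$ independent pairs of spins. Give all spins the same magnetization
$m$, and set $R_{12}=\delta=N^{-a}$ within each pair. These data satisfy
Eq.~(\ref{hyp}) for large $N$. The law of a pair is the product of its
marginals multiplied by $1+\delta(\sigma_1-m)(\sigma_2-m)$. Expanding its
logarithm gives
\begin{align*}
J&=\delta-2m^2\delta^2+\tfrac13(1+3m^2)^2\delta^3+O(\delta^4),\\
h&=\tanh^{-1}m-m\delta+m(1+m^2)\delta^2
-\tfrac13m(1+3m^2)(3+m^2)\delta^3+O(\delta^4).
\end{align*}
On the branch whose coupling vanishes with $\delta$, and with $L=1-m^2$,
Eqs.~(\ref{adatap}) and (\ref{HKeq}) reduce to
\begin{align*}
J^{\rm ada}&=\delta+L^2\delta^3-2m^2(J^{\rm ada})^2+O(\delta^4),\\
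h^{\rm ada}&=\tanh^{-1}m-mJ^{\rm ada}+mL(J^{\rm ada})^2+O(\delta^4).
\end{align*}
Subtracting, we find
\begin{equation}
J^{\rm ada}-J=\tfrac23(1-3m^2)^2\delta^3+O(\delta^4),\qquad
h^{\rm ada}-h=\tfrac43m^3(1-3m^2)\delta^3+O(\delta^4).
\end{equation}
For $m=1/2$, both errors are of order $N^{-3a}$. The worst-case error of
adaTAP over the data (\ref{hyp}) is therefore at least of this order, while
Theorem~\ref{main} gives $N^{-k}$ for any $k$.

The same argument applies to any formula that treats independent clusters
separately, is analytic in $R$ near zero, and is inexact there for some
finite cluster. Copies of that cluster give a lower bound that is a fixed
power of $1/N$.

\section{Conclusion}\label{conclusion}

Adding polynomially many skeleton diagrams to adaTAP gives a convergent
iteration that infers all fields and couplings to any prescribed power of
$1/N$. The guarantee holds for every data set satisfying Eq.~(\ref{hyp}). It
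covers the SK, Hopfield, and random orthogonal models in quenched random
fields at a fixed, sufficiently high temperature.

The result is asymptotic, and we report no numerical tests. The constants
$\eta$ and $\beta_0$ produced by the proof are small and have not been
computed. In particular, we do not claim the temperature range simulated in
Ref.~\cite{HK}, or the ranges covered by sampling~\cite{EKZ} and by the
zero-field direct algorithm of Ref.~\cite{SZ}. The threshold $N_0$ and the
exponent $O((k/a)^{14})$ in the running time are large and have not been
optimized. Strong individual correlations, as in a typical sparse network,
are excluded by the condition on $|R|_\infty$. Removing that condition, and
extending the theorem to the whole phase with a single dominant state, are
not achieved here.

\begin{thebibliography}{99}
\bibitem{Montanari} A. Montanari, Electron. J. Stat. {\bf 9}, 2370 (2015).
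\bibitem{BGS} G. Bresler, D. Gamarnik, and D. Shah, {\it Hardness of
parameter estimation in graphical models}, Adv. Neural Inf. Process. Syst.
{\bf 27} (2014).
\bibitem{Kappen} H. J. Kappen and F. B. Rodr\'iguez, Neural Comput.
{\bf 10}, 1137 (1998).
\bibitem{Tanaka} T. Tanaka, Phys. Rev. E {\bf 58}, 2302 (1998).
\bibitem{SM} V. Sessak and R. Monasson, J. Phys. A {\bf 42}, 055001 (2009).
\bibitem{Ricci} F. Ricci-Tersenghi, J. Stat. Mech. (2012) P08015.
\bibitem{HK} H. Huang and Y. Kabashima, arXiv:1303.2810.
\bibitem{OW} M. Opper and O. Winther, Phys. Rev. Lett. {\bf 86}, 3695 (2001).
\bibitem{OPW} M. Opper, U. Paquet, and O. Winther, arXiv:1301.2724.
\bibitem{JR} H. Jacquin and A. Ran\c con, arXiv:1510.04005.
\bibitem{Maillard} A. Maillard, L. Foini, A. Lage Castellanos, F. Krzakala,
M. M\'ezard, and L. Zdeborov\'a, arXiv:1906.08479.
\bibitem{KvW} T. K\"uhn and F. van Wijland, arXiv:2207.11302.
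\bibitem{DC} A. Braunstein, G. Catania, L. Dall'Asta, and A. P. Muntoni,
arXiv:2010.13746.
\bibitem{SZ} A. Schmidhuber and A. Zlokapa, arXiv:2610.06807.
\bibitem{Yi} Z. Yi, arXiv:2609.04079.
\bibitem{Jaya} A. Jayakumar, S. Shukla, M. Vuffray, A. Y. Lokhov, and
S. Misra, arXiv:2602.12449.
\bibitem{EKZ} R. Eldan, F. Koehler, and O. Zeitouni, Probab. Theory Relat.
Fields {\bf 182}, 1035 (2022).
\bibitem{DM} C. De Dominicis and P. C. Martin, J. Math. Phys. {\bf 5}, 14
and 31 (1964).
\bibitem{CJT} J. M. Cornwall, R. Jackiw, and E. Tomboulis, Phys. Rev. D
{\bf 10}, 2428 (1974).
\bibitem{BL} L. Babai and E. M. Luks, {\it Canonical labeling of graphs}, in
Proc. 15th ACM Symposium on Theory of Computing (1983), p. 171.
\bibitem{MS} J. A. Mingo and R. Speicher, J. Funct. Anal. {\bf 262}, 2272
(2012).
\bibitem{Gorini} N. Gorini, C. Jones, D. Kunisky, and L. Pesenti,
arXiv:2604.11729.
\bibitem{LEC} A. Lempel, S. Even, and I. Cederbaum, in {\it Theory of
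Graphs}, edited by P. Rosenstiehl (Gordon and Breach, New York, 1967), p. 215.
\bibitem{Eldan} R. Eldan, Geom. Funct. Anal. {\bf 23}, 532 (2013).
\bibitem{AMS} A. El Alaoui, A. Montanari, and M. Sellke, arXiv:2203.05093.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. {\bf 276},
2582 (2019).
\end{thebibliography}

\end{document}
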